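\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{assP}{Assumption P}
\newtheorem*{assF}{Assumption F}
\newtheorem*{assA}{Assumption A}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ler}{\mathcal{P}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}

\title{Navier-Stokes Equations with Lipschitz jump noise:\\
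Leray-Hopf martingale solutions exist, strong ones need not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Navier-Stokes Equations in $\R^d$, $d=2,3,4$, driven by a compensated Poisson random measure, and prove two results. First, a martingale solution satisfying the pathwise strong energy inequality exists whenever the noise coefficient is locally Lipschitz and of linear growth in the energy space. This removes the higher moment and weak continuity assumptions from a theorem of Brze\'zniak, Kosmala, Motyl and Razafimandimby. Second, the conclusion cannot be improved to the existence of a probabilistically strong solution. For $d=3$, with zero initial velocity and zero force, we construct a bounded Lipschitz noise coefficient for which no Leray-Hopf solution is a measurable function of the noise. The construction embeds an equation of Tsirelson type in the flow by means of a sequence of unstable vortex rings.
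\end{abstract}

\section{Introduction}

The subject of this paper is the stochastic Navier-Stokes system in $\R^d$,
\begin{equation}\label{eqn-NS}
\begin{cases}
\mathrm{d}u+\bigl(-\Delta u+u\cdot\nabla u+\nabla p\bigr)\ud t=f(t)\ud t+\int_Y F(t,u(t-),y)\,\tilde\eta(\mathrm{d}t,\mathrm{d}y),\\
\diver u=0,\qquad u(0)=u_0,
\end{cases}
\end{equation}
where $u$ is the velocity, $p$ is the pressure and $\tilde\eta$ is a compensated Poisson random measure with intensity $\mathrm{Leb}\otimes\nu$.

For Gaussian noise the existence theory began with Bensoussan and Temam \cite{BT}. Martingale solutions were constructed by Flandoli and G\k{a}tarek \cite{FG} in bounded domains, by Mikulevicius and Rozovskii \cite{MR} in the whole space, and by Brze\'zniak and Motyl \cite{BM} in general domains. Pathwise energy inequalities are studied in \cite{Ro,Ag}.

For jump noise in two dimensions, fixed point methods give unique strong solutions under Lipschitz and growth conditions, see \cite{BPZ,PYZ}. Local well-posedness and conditional uniqueness in higher dimensions are treated in \cite{PK,CG}. Global martingale solutions in unbounded three-dimensional domains are due to Motyl \cite{Mo}, who also allows a Wiener term.

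The work closest to ours is that of Brze\'zniak, Kosmala, Motyl and Razafimandimby \cite{BKMR}. They obtain a martingale solution of \eqref{eqn-NS} for $d=2,3$ when $F$ is Lipschitz and of linear growth in the energy space $H$ and, in addition,
\begin{itemize}
\item[(a)] for some $\gamma>0$, the moments of $F$ of order $8+2\gamma$ satisfy a growth bound, and $f\in L^{4+\gamma}(0,T;V')$;
\item[(b)] the superposition maps defined by $F$ are continuous for a topology in which $u$ converges only weakly or locally in space;
\item[(c)] $Y$ is a standard measurable space.
\end{itemize}
Conditions like (b) also appear in \cite{BM,Mo}, where they make up for the lack of compactness of the Sobolev embedding. They exclude coefficients as simple as those depending on the kinetic energy.

Our first result, Theorem \ref{thm-existence}, shows that none of (a), (b), (c) is needed. It also covers locally Lipschitz coefficients and $d=4$, and the solution it provides is of Leray-Hopf type, that is, it satisfies the strong energy inequality. The main step is compactness in the strong topology of $L^2(0,T;H)$. We combine Leray's estimate of the energy at spatial infinity \cite{Le} with a Gronwall argument for the defect of compactness, in the spirit of Darbo \cite{Da}. We then pass to the limit by stable convergence, following Jacod and M\'emin \cite{JM}, so no martingale representation theorem is required.

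It is then natural to ask whether the solution can be chosen \emph{probabilistically strong}, that is, adapted to the filtration of the noise. Under Lipschitz conditions this is so for $d=2$. For $d=3$ the existence of strong Leray-Hopf solutions is a well-known question, see the discussion by Gess and Lasarzik \cite{GL}. For Gaussian noise, strong solutions are known outside the Leray-Hopf class \cite{HZZ1} and in a measure-valued sense \cite{GL}. Non-uniqueness of Leray-Hopf solutions has been shown for deterministic equations with a force \cite{ABC} and without one \cite{HWY,HQSZ}, and for forced stochastic equations \cite{BJLZ,HZZ2}. However, non-uniqueness does not prevent one of the solutions from being adapted, and we do not use these results.

Our second result, Theorem \ref{thm-no-strong}, answers the question negatively for \eqref{eqn-NS}. With $d=3$, $u_0=0$ and $f=0$, there is a coefficient $F$ satisfying all the assumptions of \cite{BKMR} for which \emph{no} Leray-Hopf solution is a function of the noise. To our knowledge this is the first example of its kind.

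The probabilistic mechanism is that of Tsirelson \cite{Ts}, in the discrete form studied by Yor \cite{Yo}. If $\varsigma_k$ are independent symmetric signs, then signs satisfying $\epsilon_{k-1}=\epsilon_k\varsigma_k$ for all large $k$ cannot be recovered from the $\varsigma_k$, provided each $\epsilon_k$ is independent of $(\varsigma_j)_{j\le k}$. We force such a recursion on the fluid along times decreasing to $0$. A Lipschitz coefficient can only weaken a signal during a short time interval, so the signal must be amplified by the fluid itself. This is done by vortex rings of small energy which contain an unstable Kolmogorov shear \cite{MS,FSV}. We analyse them through approximate solutions of high order, as in Grenier \cite{Gr}.

Theorem \ref{thm-no-strong} has two limitations. Its coefficient is multiplicative and non-local, and the question remains open for additive noise and for Gaussian noise. Its proof also uses the strong energy inequality, so it says nothing about solutions without that property.

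The paper is organised as follows. Section \ref{sec-prelim} collects known tools and Section \ref{sec-statement} contains the assumptions and the main results. Theorem \ref{thm-existence} is proved in Sections \ref{sec-approx} and \ref{sec-existence}, and Theorem \ref{thm-no-strong} in Section \ref{sec-no-strong}. The vortex rings are constructed in Appendix \ref{app-amplifier}.

\subsection*{Notation}
We fix $T>0$. The norm and inner product of $L^2(\R^d)$ are $|\cdot|$ and $(\cdot,\cdot)$, and $\|\cdot\|_p$ is the norm of $L^p(\R^d)$. We put $\|g\|_\nu^2=\int_Y|g(y)|^2\nu(\mathrm{d}y)$. In a Hilbert space, $\pi_M$ is the radial retraction onto the closed ball of radius $M$; it is $1$-Lipschitz. The constants $c,C>0$ may change from line to line.

\section{Preliminaries}\label{sec-prelim}

\subsection{Poisson random measures}
Filtrations satisfy the usual conditions. A Poisson random measure $\eta$ on $(0,\infty)\times Y$ is \emph{Poisson over} $(\F_t)$ if, for each $t$, its restriction to $(0,t]\times Y$ is $\F_t$-measurable and its restriction to $(t,\infty)\times Y$ is independent of $\F_t$.

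For a predictable integrand $g$ with values in a separable Hilbert space, Lenglart's inequality \cite[Lemma I.3.30]{JS} gives, for $\eps,\delta>0$,
\begin{equation}\label{eqn-Lenglart}
\PP\Bigl(\sup_{t\le T}\Bigl|\int_0^t\!\!\int_Y g\ud\tilde\eta\Bigr|>\eps\Bigr)\le\frac{\delta}{\eps^2}+\PP\bigl(\|g\|^2_{L^2([0,T]\times Y)}\ge\delta\bigr).
\end{equation}
The same holds for the integral with respect to $\eta$, with $\delta/\eps$ and $\|g\|_{L^1([0,T]\times Y)}$ on the right-hand side.

We use the following compactness theorem for stable convergence, see \cite{JM} and \cite[Chapter 3]{HL}.

\begin{theorem}\label{thm-stable}
Let $(u_n)$ be a tight sequence of random variables on $(\Omega,\F,\PP)$ with values in a Polish space $\X$. Then there are a subsequence and a probability measure $\overline\PP$ on $\Omega\times\X$ such that
\[
\E[Z\varphi(u_n)]\to\int Z(\omega)\varphi(v)\,\overline\PP(\mathrm{d}\omega,\mathrm{d}v)
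\]
for all bounded random variables $Z$ and all $\varphi\in C_b(\X)$.
\end{theorem}

\subsection{Function spaces and the non-linear map}
Let $\mathscr V$ be the space of smooth, compactly supported, divergence-free fields on $\R^d$. Let $H$ and $V$ be its closures in $L^2$ and $H^1$, with $\|v\|_V^2=|v|^2+|\nabla v|^2$. The Leray projection $\Ler$ is bounded on every $H^s$ and commutes with derivatives, and we identify $V'$ with $\Ler H^{-1}$. Put
\[
b(u,v,w)=\int(u\cdot\nabla v)\cdot w\ud x,\qquad B(u)=\Ler\diver(u\otimes u).
\]
For $d\le4$ we have $V\subset L^4$, so that
\begin{equation}\label{eqn-B}
\|B(u)\|_{V'}\le C\|u\|_V^2,\qquad \|u\|_3^3\le C|u|\,\|u\|_V^2 .
\end{equation}

\subsection{The deterministic equations in dimension three}
Let $S_t$ be the solution map of $\partial_tu=\Delta u-B(u)$ in $\R^3$, on data for which a global strong solution exists. We need two classical facts.
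\begin{itemize}
\item[(D1)] There is $c_0\in(0,1)$ such that for $\|v\|_V\le c_0$ the strong solution $S_tv$ is global, and $|S_tv|$ and $|\nabla S_tv|$ are non-increasing \cite{Le,RRS}.
\item[(D2)] If $v\in\mathscr V$ is axisymmetric without swirl, then $S_tv$ is global and belongs to $C([0,\infty);H^s)$ for all $s$ \cite{UY,LMNP}. Like any strong solution, it depends continuously in $H^2$ on $v$, uniformly on bounded time intervals.
\end{itemize}
We also need the Prodi-Serrin stability estimate, in a form which allows jumps.

\begin{lemma}\label{lem-weak-strong}
Let $d=3$. Let $u\in L^\infty(s,s';H)\cap L^2(s,s';V)$ be weakly c\`adl\`ag and solve $\partial_tu=\Delta u-B(u)+\mathfrak f$, with $\mathfrak f\in L^2(s,s';V')$, except for finitely many jumps in $V$ at times $\sigma_i$. Assume that for all $t\in[s,s']$
\begin{equation}\label{eqn-det-energy}
|u(t)|^2+2\int_s^t\bigl(|\nabla u|^2-\langle\mathfrak f,u\rangle\bigr)\le|u(s)|^2+\sum_{s<\sigma_i\le t}\bigl(|u(\sigma_i)|^2-|u(\sigma_i-)|^2\bigr).
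\end{equation}
Let $z$ be piecewise continuous in $V$, have the same jumps as $u$, and solve the equation with the force $\mathfrak f+r$, where $r\in L^2(s,s';V')$. Then
\[
\sup_{[s,s']}|u-z|^2\le\Bigl(|u(s)-z(s)|^2+C\int_s^{s'}\|r\|_{V'}^2\Bigr)\exp\Bigl(C\int_s^{s'}\bigl(1+\|z\|_V^4\bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
As in the usual proof \cite{RRS}, we add \eqref{eqn-det-energy} to the energy identity for $z$ and subtract twice the identity for $(u,z)$. The jump terms add up to the jumps of $|u-z|^2$, which vanish. Hence $w=u-z$ satisfies
\[
|w(t)|^2+2\int_s^t|\nabla w|^2\le|w(s)|^2-2\int_s^t\bigl(b(w,z,w)+\langle r,w\rangle\bigr).
\]
Since $|b(w,z,w)|\le C|\nabla z||w|^{1/2}|\nabla w|^{3/2}$, the Young and Gronwall inequalities finish the proof.
\end{proof}

\section{Statement of the problem}\label{sec-statement}

\subsection{Assumptions}

\begin{assP}
$(Y,\mathscr Y,\nu)$ is a $\sigma$-finite measure space.
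\end{assP}

\begin{assF}
The map $F\colon[0,T]\times H\times Y\to H$ is measurable. There are constants $C_0$ and $L_M$, $M>0$, such that for all $t\in[0,T]$
\begin{align*}
\|F(t,u)\|_\nu^2&\le C_0(1+|u|^2), && u\in H,\\
\|F(t,u)-F(t,v)\|_\nu^2&\le L_M|u-v|^2, && |u|,|v|\le M.
\end{align*}
\end{assF}

\begin{assA}
$u_0\in H$ and $f\in L^2(0,T;V')$.
\end{assA}

\begin{example}
Let $Y=\R$, $\int y^2\nu(\mathrm{d}y)\in(0,\infty)$ and $F(t,u,y)=y|u|e$ with $0\ne e\in H$. Assumption F holds. Condition (b) of the Introduction fails, as one sees by translating a fixed field to infinity. Condition (a) fails if $\nu$ has no moments beyond the second.
\end{example}

\subsection{Definitions and the main results}

\begin{definition}\label{def-solution}
A \emph{martingale solution} of \eqref{eqn-NS} consists of a filtered probability space, a random measure $\eta$ which is Poisson over it with intensity $\mathrm{Leb}\otimes\nu$, and an adapted process $u$. Almost surely, the paths of $u$ are weakly c\`adl\`ag in $H$, belong to $L^2(0,T;V)$ and satisfy, in $V'$ and for all $t\in[0,T]$,
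\begin{equation}\label{eqn-SNSE}
u(t)=u_0+\int_0^t\bigl(\Delta u-B(u)+f\bigr)\ud s+\int_0^t\!\!\int_YF(s,u(s-),y)\ud\tilde\eta .
\end{equation}
It is a \emph{Leray-Hopf} martingale solution if the process
\begin{equation}\label{eqn-E}
\begin{aligned}
\mathscr E(t)={}&|u(t)|^2+2\int_0^t\bigl(|\nabla u|^2-\langle f,u\rangle\bigr)\ud s\\
&-2\int_0^t\!\!\int_Y\bigl(u(s-),F(s,u(s-),y)\bigr)\ud\tilde\eta-\int_0^t\!\!\int_Y|F(s,u(s-),y)|^2\ud\eta
\end{aligned}
\end{equation}
almost surely satisfies $\mathscr E(t)\le\mathscr E(s)$ for $s=0$ and almost every $s$, and all $t\in[s,T]$.
\end{definition}

For $F=0$ the last condition is Leray's strong energy inequality.

\begin{theorem}\label{thm-existence}
Let $d\in\{2,3,4\}$. Under Assumptions P, F and A, problem \eqref{eqn-NS} has a Leray-Hopf martingale solution, and
\[
\E\Bigl[\sup_{t\le T}|u(t)|^2+\int_0^T\|u\|_V^2\ud t\Bigr]<\infty .
\]
\end{theorem}

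\begin{theorem}\label{thm-no-strong}
Let $d=3$, $u_0=0$ and $f=0$. There exist a countable set $Y$, a $\sigma$-finite measure $\nu$ on it and a measurable coefficient $F$ with
\begin{equation}\label{eqn-F-good}
|F(t,u,y)|\le C,\qquad\|F(t,u)\|_\nu\le C,\qquad\|F(t,u)-F(t,v)\|_\nu\le C|u-v|,
\end{equation}
which have the following property. For every Leray-Hopf martingale solution there are arbitrarily small $t>0$ such that $u(t)$ is not measurable with respect to the completion of $\sigma(\eta)$. In particular, there is no probabilistically strong Leray-Hopf solution.

These data satisfy all the assumptions of the main theorem of \cite{BKMR}.
\end{theorem}

\section{Leray approximation}\label{sec-approx}

In this section and the next, the assumptions of Theorem \ref{thm-existence} are in force and $\X=L^2(0,T;H)$, with its norm topology.

\subsection{The approximating equations}
Fix a filtered probability space $(\Omega,\F,(\F_t),\PP)$ carrying $\eta$. Let $J_n$ be convolution with a standard mollifier supported in the ball of radius $1/n$, and put
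\[
B_n(u)=\Ler\bigl((J_n\pi_nu)\cdot\nabla\pi_nu\bigr),\qquad F_n(t,u,y)=F(t,\pi_nu,y).
\]
The maps $B_n\colon H\to V'$ and $F_n(t,\cdot)\colon H\to L^2(\nu;H)$ are globally Lipschitz, and $\langle B_n(u),u\rangle=0$ for $u\in V$. By the theory of monotone equations \cite{Gy}, equation \eqref{eqn-SNSE} with $B_n,F_n$ in place of $B,F$ has a unique solution $u_n$, which is c\`adl\`ag in $H$ and square integrable in $V$. By the It\^o formula for the square of the norm \cite{GK}, the process \eqref{eqn-E} built from $u_n$ and $F_n$ is identically equal to $|u_0|^2$.

\begin{lemma}\label{lem-apriori}
There is $C_1$ such that $\E\bigl[\sup_{t\le T}|u_n(t)|^2+\int_0^T\|u_n\|_V^2\ud t\bigr]\le C_1$ for all $n$.
\end{lemma}

\begin{proof}
We use the energy identity, stopped when $|u_n|$ exceeds a large level. By the Davis inequality, the expected supremum over $[0,t]$ of the martingale term is at most
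\[
C\,\E\Bigl(\int_0^t\!\!\int_Y|u_n(s-)|^2|F_n|^2\ud\eta\Bigr)^{1/2}\le\frac12\E\sup_{s\le t}|u_n(s)|^2+C\,\E\int_0^t\|F_n\|_\nu^2\ud s.
\]
Moreover $2\langle f,u_n\rangle\le\|f\|_{V'}^2+\|u_n\|_V^2$. The growth condition, the Gronwall Lemma and the Fatou Lemma give the claim.
\end{proof}

\subsection{Tightness}
Let $\chi\colon\R^d\to[0,1]$ be smooth, radial and radially non-decreasing, with $\chi=0$ for $|x|\le1$ and $\chi=1$ for $|x|\ge2$. Put $\chi_R=\chi(\cdot/R)$ for $R\ge1$. The operator $K_{r,m}v=\Ler J_m((1-\chi_r)v)$ is a compact contraction on $H$. Since $v-K_{r,m}v=v-J_mv+\Ler J_m(\chi_rv)$ for $v\in V$, we have
\begin{equation}\label{eqn-K}
|v-K_{r,m}v|\le m^{-1}|\nabla v|+|\chi_rv| .
\end{equation}
For $M>0$ let
\[
\tau_n=T\wedge\inf\Bigl\{t:\ |u_n(t)|^2+\int_0^t\|u_n\|_V^2\ud s>M^2\Bigr\}.
\]
By Lemma \ref{lem-apriori}, $\PP(\tau_n<T)\le C_1/M^2$. The next lemma is what replaces condition (b).

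\begin{lemma}\label{lem-tail}
For fixed $M$, the functions $\varphi_R(t)=\sup_n\E|\chi_Ru_n(t\wedge\tau_n)|^2$ decrease to $0$ as $R\to\infty$, for every $t\in[0,T]$.
\end{lemma}

\begin{proof}
The functions $\varphi_R$ are bounded by $C_1$ and decrease to a limit $\varphi_\infty$. The It\^o formula for $\chi_Ru_n$ in the triple $H^1\subset L^2\subset H^{-1}$ gives
\[
\E|\chi_Ru_n(t\wedge\tau_n)|^2=|\chi_Ru_0|^2+\E\int_0^{t\wedge\tau_n}\Bigl(2\langle\Delta u_n-B_n(u_n)+f,\chi_R^2u_n\rangle+\|\chi_RF_n(s,u_n)\|_\nu^2\Bigr)\ud s .
\]

We first treat the drift. We have $\langle\Delta u,\chi_R^2u\rangle\le|u\nabla\chi_R|^2\le CR^{-2}|u|^2$. Next, $B_n(u)=\vartheta(J_nu\cdot\nabla u+\nabla p)$ with a scalar $\vartheta\in[0,1]$, and $\|p\|_{3/2}\le C\|u\|_3^2$ by the Calder\'on-Zygmund inequality. Integration by parts and \eqref{eqn-B} yield
\[
-2\langle B_n(u),\chi_R^2u\rangle=\vartheta\int\bigl(|u(x)|^2J_nu+2pu\bigr)\cdot\nabla\chi_R^2\ud x\le CR^{-1}|u|\,\|u\|_V^2 .
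\]
Finally, $\chi_R^2f\to0$ in $L^2(0,T;H^{-1})$, because the multipliers $\chi_R^2$ are uniformly bounded on $H^{-1}$ and compactly supported functions are dense. By the definition of $\tau_n$, the initial datum and the drift therefore contribute at most $o(1)$ as $R\to\infty$, uniformly in $n$ and $t$.

For the noise term fix $K=K_{r,m}$ and put
\[
\beta_R(s)=\sup\{\|\chi_RF(s,Kv)\|_\nu^2:\ |v|\le M\}.
\]
For each $s$ the set $\{F(s,Kv):|v|\le M\}$ is relatively compact in $L^2(\nu;H)$. Hence $\beta_R(s)\to0$, and $\int_0^T\beta_R\to0$ by dominated convergence. For $s<\tau_n$ we compare $F(s,\pi_nu_n)$ with $F(s,K\pi_nu_n)$ and use \eqref{eqn-K}:
\[
\|\chi_RF_n(s,u_n)\|_\nu^2\le2\beta_R(s)+4L_M\bigl(m^{-2}|\nabla u_n|^2+|\chi_ru_n|^2\bigr).
\]
Letting $R\to\infty$ we find $\varphi_\infty(t)\le4L_M\bigl(M^2m^{-2}+\int_0^t\varphi_r\bigr)$. Letting $r,m\to\infty$ gives $\varphi_\infty(t)\le4L_M\int_0^t\varphi_\infty$, so $\varphi_\infty=0$.
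\end{proof}

\begin{proposition}\label{prop-tight}
The laws of $u_n$ are tight on $\X$.
\end{proposition}

\begin{proof}
Let $\eps>0$. By \eqref{eqn-K} and Lemmata \ref{lem-apriori} and \ref{lem-tail}, there is a compact operator $K$ on $H$ with
\[
\sup_n\PP\bigl(\|u_n-Ku_n\|_\X>\eps\bigr)\le\eps .
\]
As $(u_n)$ is bounded in probability in $\X$, we may take $K$ of the form $Kv=\sum_{i\le l}(v,e_i)e_i'$ with $e_i\in\mathscr V$. Since $\X$ is complete, it suffices to prove that the processes $(u_n,e)$ are tight on $L^2(0,T)$ for each $e\in\mathscr V$.

The drift of $(u_n,e)$ is bounded by $C_e(|u_n|+|u_n|^2+\|f\|_{V'})$. The increment of its martingale part over $(s,t]$ has second moment at most $C_e(t-s)$. Hence these processes are bounded in probability in $W^{1/4,2}(0,T)$, which is compactly embedded in $L^2(0,T)$.
\end{proof}

\section{Existence of solutions}\label{sec-existence}

\subsection{The extended probability space}
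We apply Theorem \ref{thm-stable} and keep the notation $(u_n)$ for the subsequence. On $(\Omega\times\X,\overline\PP)$ we have the measure $\eta=\eta(\omega)$ and the second coordinate $v$. Let $(\overline\F_t)$ be the usual augmentation of $\F_t\otimes\sigma(v\one_{[0,t]})$.

Let $Z$ be a bounded function of the restriction of $\eta$ to $(t,\infty)\times Y$, let $A\in\F_t$ and $\varphi\in C_b(\X)$. The identity
\[
\E[Z\one_A\varphi(u_n\one_{[0,t]})]=\E[Z]\,\E[\one_A\varphi(u_n\one_{[0,t]})]
\]
passes to the limit. So this restriction is independent of $\F_t\otimes\sigma(v\one_{[0,t]})$. Applying this at times decreasing to $t$, we see that $\eta$ is Poisson over $(\overline\F_t)$.

We represent $v$ by the predictable process equal to $\lim_jj\int_{(t-1/j)_+}^tv(s)\ud s$ where the limit exists, and to $0$ elsewhere. By Lemma \ref{lem-apriori} and lower semicontinuity on $\X$,
\begin{equation}\label{eqn-limit-bound}
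\overline\E\Bigl[\operatorname*{ess\,sup}_{t\le T}|v(t)|^2+\int_0^T\|v\|_V^2\ud t\Bigr]\le C_1 .
\end{equation}

\subsection{Convergence of the stochastic integrals}
Define
\[
\mathsf M=\int_0^\cdot\!\!\int_YF(s,v,y)\ud\tilde\eta,\quad
\mathsf N=\int_0^\cdot\!\!\int_Y(v,F(s,v,y))\ud\tilde\eta,\quad
\mathsf Q=\int_0^\cdot\!\!\int_Y|F(s,v,y)|^2\ud\eta .
\]
Let $\mathsf M_n,\mathsf N_n,\mathsf Q_n$ be defined in the same way from $u_n(s-)$ and $F_n$.

\begin{lemma}\label{lem-integrals}
The sequence $(u_n,\mathsf M_n,\mathsf N_n,\mathsf Q_n)$ converges in law to $(v,\mathsf M,\mathsf N,\mathsf Q)$ in the space $\X\times L^1(0,T;H)\times L^1(0,T)^2$.
\end{lemma}

\begin{proof}
We approximate the three integrals in probability, uniformly in $n$, by expressions whose joint convergence is evident. The lemma then follows from \cite[Theorem 3.2]{Bi}.

First replace $u_n$ and $v$ in the integrands by $\pi_Mu_n$ and $\pi_Mv$. By \eqref{eqn-Lenglart}, Lemma \ref{lem-apriori} and \eqref{eqn-limit-bound}, this changes the integrals only on events of probability at most $C_1/M^2$. For $n\ge M$, each integrand is now of the form $G(u_n)$, respectively $G(v)$. Here $G$ acts pointwise in time and, by Assumption F, is continuous from $\X$ to $L^p([0,T]\times Y;E)$, with $E=H$ or $\R$. The exponent is $p=2$ for the first two integrals and $p=1$ for the third.

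Since $G(\X)$ is separable, its elements are measurable with respect to $\mathscr B([0,T])\otimes\mathscr Y_0$. Here $\mathscr Y_0$ is generated by a sequence of sets $Y_1,Y_2,\dots$ of finite measure which cover $Y$. Partition $Y_1\cup\dots\cup Y_j$ by the sets $Y_1,\dots,Y_j$, and $(0,T]$ into $2^j$ equal intervals $(r_i,r_{i+1}]$. Define $\Gamma_jg$ on a cell $(r_i,r_{i+1}]\times A$ of positive measure, with $i\ge1$, as the average of $g$ over $(r_{i-1},r_i]\times A$, and as $0$ elsewhere.

The operators $\Gamma_j$ are contractions on $L^p(\mathscr B([0,T])\otimes\mathscr Y_0;E)$. They converge strongly to the identity, by martingale convergence and the continuity of translations, and hence uniformly on compact sets. By Proposition \ref{prop-tight}, $\Gamma_jG(u_n)-G(u_n)\to0$ in $L^p$ in probability as $j\to\infty$, uniformly in $n$. The same is true for $v$. The processes $\Gamma_jG(u_n)$ and $\Gamma_jG(v)$ are predictable, so by \eqref{eqn-Lenglart} their integrals approximate the given ones.

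Finally, the integral of $\Gamma_jG(u_n)$ is a finite sum $\sum_lc_l(u_n)Z_l$. The functions $c_l$ are continuous on $\X$, and the processes $Z_l$ depend only on $\eta$. By Theorem \ref{thm-stable}, $(u_n,(Z_l)_l)$ converges in law to $(v,(Z_l)_l)$.
\end{proof}

\subsection{Identification of the limit}

\begin{proof}[Proof of Theorem \ref{thm-existence}]
For $\psi\in C^1_c([0,T))$ and $e\in\mathscr V$, the expression
\[
\int_0^T\psi'\,(v-u_0-\mathsf M,e)\ud t+\int_0^T\psi\,\bigl((v,\Delta e)+b(v,e,v)+\langle f,e\rangle\bigr)\ud t
\]
is a continuous function of $(v,\mathsf M)\in\X\times L^1(0,T;H)$. Evaluated at $(u_n,\mathsf M_n)$, it tends to $0$ in probability. Indeed, $|J_nu_n-u_n|\le|\nabla u_n|/n$, and $\pi_nu_n=u_n$ on $[0,T]$ with probability tending to $1$. By Lemma \ref{lem-integrals} the expression vanishes almost surely.

Taking countably many $\psi$ and $e$, we find that the adapted process
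\[
u(t)=u_0+\int_0^t\bigl(\Delta v-B(v)+f\bigr)\ud s+\mathsf M(t),
\]
which is c\`adl\`ag in $V'$ by \eqref{eqn-B}, equals $v(t)$ for almost every $t$. Almost surely it has no jump at $T$. Hence \eqref{eqn-limit-bound} implies that $u$ is bounded in $H$, weakly c\`adl\`ag, and satisfies the asserted estimate. Since $u(s-)=v(s)$ for almost every $s$, it solves \eqref{eqn-SNSE}.

It remains to prove the energy inequality. For $0\le\psi\in C_c^1([0,T))$ consider the condition
\begin{equation}\label{eqn-closed}
-\int_0^T\psi'\,\bigl(|v|^2-2\mathsf N-\mathsf Q\bigr)\ud t+2\int_0^T\psi\,\bigl(|\nabla v|^2-\langle f,v\rangle\bigr)\ud t\le\psi(0)|u_0|^2 .
\end{equation}
With $g=\frac12(1-\Delta)^{-1}f\in L^2(0,T;V)$ we have
\[
|\nabla v|^2-\langle f,v\rangle=\|v-g\|_V^2-\|g\|_V^2-|v|^2 .
\]
So the left-hand side of \eqref{eqn-closed} is lower semicontinuous in $(v,\mathsf N,\mathsf Q)$, and the condition defines a closed set. It holds for $(u_n,\mathsf N_n,\mathsf Q_n)$, hence for the limit, almost surely for all $\psi$.

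Thus $\mathscr E$ agrees almost everywhere with a non-increasing function bounded above by $|u_0|^2=\mathscr E(0)$. This gives $\mathscr E(t)\le\mathscr E(s)$ for $s=0$ and almost every $s$, and almost every $t>s$. By the weak right-continuity of $u$ we have $\mathscr E(t)\le\liminf_{t'\downarrow t}\mathscr E(t')$, which extends the inequality to all $t<T$. For $t=T$ we use left limits, since almost surely there is no jump at $T$.
\end{proof}

\section{Non-existence of strong solutions}\label{sec-no-strong}

From now on $d=3$, $u_0=0$ and $f=0$.

\subsection{Amplification by the unforced equations}
The only information about instability that we need is the following proposition, which is proved in Appendix \ref{app-amplifier}.

\begin{proposition}\label{prop-amplifier}
There exist $q>3$ and $\delta_0>0$ with the following property. For every $\delta\in(0,\delta_0)$ there are $t_*\in(0,\delta]$ and fields $U_0,U_1\in\mathscr V$, axisymmetric without swirl and supported in the unit ball, such that
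\begin{gather*}
|U_0|=\delta,\qquad|U_1-U_0|\le\delta^q,\qquad|S_tU_0|\ge\delta/2\quad\text{for }t\le t_*,\\
\int_0^{t_*}|S_tU_1-S_tU_0|\ud t\ge\delta^{q-3}.
\end{gather*}
\end{proposition}

\subsection{Construction of the noise}
The noise acts in stages $I_k=(t_{k+1},t_k]$, which accumulate at time $0$. Stage $k$ receives a bit stored in the coordinate $(u,g_{k+1})$ along a fixed field $g_{k+1}$.

The stage begins with a pause, during which every solution becomes regular. Then each jump creates three copies of a vortex ring at a randomly chosen site. One of the two outer copies is slightly perturbed; which one is decided by the stored bit and a random sign. The flow amplifies the perturbation, and a compensator term writes the result into $(u,g_k)$. Choosing the sites at random keeps the rings away from whatever the earlier stages have left behind.

\medskip\noindent\textbf{Parameters.} Put
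\begin{gather*}
t_k=2^{-k},\qquad\ell_k=t_k/6,\qquad s_k=t_{k+1}+\ell_k,\qquad I_k'=(s_k,s_k+\ell_k],\\
\delta_k=2^{-k^2},\qquad a_k=\delta_k^{q-1},\qquad n_k=4^k .
\end{gather*}
Fix $k_0\ge2$ so large that for $k\ge k_0$
\begin{equation}\label{eqn-k0}
t_k<T,\quad\delta_k<\min(\delta_0,\ell_k),\quad2\delta_k^2\le c_0^2\ell_k,\quad13n_k\delta_k\le1,\quad\delta_k^{q-2}\ge12a_{k-1}.
\end{equation}
The last inequality is possible because $(q-1)(k-1)^2-(q-2)k^2\to\infty$. In what follows $k\ge k_0$.

Let $U_0^k,U_1^k$ be given by Proposition \ref{prop-amplifier} with $\delta=\delta_k$. For $\theta\in[0,1]$ put $U_\theta^k=(1-\theta)U_0^k+\theta U_1^k$, so that $|S_tU^k_\theta|\le2\delta_k$. By (D2), the set $\{S_tU_\theta^k:t,\theta\in[0,1]\}$ is compact in $H^2$. Hence
\[
\omega_k(R)=\sup_{t,\theta\in[0,1]}\bigl(\|S_tU^k_\theta\|_{L^2(|x|>R)}+\|S_tU^k_\theta\|_{L^\infty(|x|>R)}\bigr)\to0\quad\text{as }R\to\infty .
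\]

Three more parameters will be chosen in the proof of Lemma \ref{lem-stage}: a radius $R_k\ge1$, an integer $N_k$, and a field $g_k\in\mathscr V$ with $|g_k|=1$. The $g_k$ have pairwise disjoint supports, $g_k$ is supported in $\{x_3>R_k\}$, and
\[
\gamma_k:=\|g_k\|_\infty+\|\nabla g_k\|_\infty+|\nabla g_k|+|\Delta g_k|\le1 .
\]
By dilating and translating a fixed field we can make $\gamma_k$ as small as we like.

For $1\le j\le N_k$ and $\iota\in\{-1,0,1\}$, let $x^k_{j,\iota}=3R_k(3j+\iota)e_1$. The balls of radius $R_k$ about these points are disjoint. Let $O^k_j$ be the union of the three balls with index $j$, called the \emph{site} $j$, and let $O^k=\bigcup_jO^k_j$.

\medskip\noindent\textbf{Two functionals.} The bit is read by
\[
\theta_k(u)=\min\bigl\{1,\bigl(a_k^{-1}(u,g_{k+1})-1\bigr)_+\bigr\}.
\]
For $w\in L^2(O^k)$, let $w_{j,\iota}$ be the restriction of $w(\cdot+x^k_{j,\iota})$ to the ball $\{|x|<R_k\}$. With $L^2$ norms over that ball, put
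\[
\Psi^\circ_k(w)=\sum_{j=1}^{N_k}\bigl(|w_{j,0}|-\delta_k/4\bigr)_+\bigl(|w_{j,1}-w_{j,0}|-|w_{j,-1}-w_{j,0}|\bigr),
\qquad
\Psi_k(u)=\Psi_k^\circ\bigl(\pi_1(u|_{O^k})\bigr).
\]
The sum is the inner product of two $\R^{N_k}$-valued functions of $w$. They vanish at $0$ and have Lipschitz constants $1$ and $\sqrt6$. Therefore
\begin{equation}\label{eqn-Psi}
|\Psi_k(u)|\le3\min(1,|u|),\qquad|\Psi_k(u)-\Psi_k(u')|\le5\|u-u'\|_{L^2(O^k)} .
\end{equation}

\medskip\noindent\textbf{The coefficient.} Let $Y_k=\{k\}\times\{1,\dots,N_k\}\times\{-1,1\}$ and $Y=\{*\}\cup\bigcup_kY_k$. Let $\nu(\{*\})=1$, and let $\nu$ be uniform on $Y_k$ with total mass $n_k/\ell_k$. Writing $\theta=\theta_k(u)$, we define
\begin{align*}
F(t,u,(k,j,\xi))&=U^k_0(\cdot-x^k_{j,0})+U^k_\theta(\cdot-x^k_{j,\xi})+U^k_{1-\theta}(\cdot-x^k_{j,-\xi}), && t\in I_k',\\
F(t,u,*)&=-\Psi_k(u)\,g_k, && t\in(s_k,t_k],
\end{align*}
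and $F=0$ in all other cases. We call the jumps of the first kind \emph{kicks}. They are supported in $\{|x_3|\le1\}$, so they are orthogonal to every $g_k$.

\begin{lemma}\label{lem-F}
For any choice of $R_k,N_k,g_k$, the coefficient $F$ satisfies \eqref{eqn-F-good} and the assumptions of \cite{BKMR}.
\end{lemma}

\begin{proof}
A kick of stage $k$ has squared norm at most $12\delta_k^2$. As a function of $u$, its squared Lipschitz constant is at most $2\delta_k^{2q}/a_k^2=2\delta_k^2$. Since $\delta_k^2n_k/\ell_k$ is bounded, \eqref{eqn-F-good} follows from \eqref{eqn-Psi}.

The first two bounds in \eqref{eqn-F-good} control all moments of order at least $2$. On each interval $[t_k,T]$, the coefficient is Lipschitz with respect to the $L^2$ norm of $u$ on a fixed ball, and $\|F\|_\nu$ is bounded everywhere. So the superposition map is continuous from $L^2(0,T;L^2_{\mathrm{loc}})$ to $L^2([0,T]\times Y;H)$, which implies Assumptions F.3 and F.4 of \cite{BKMR}. Their Assumption F.1 holds if we extend $F$ by zero outside $H$, and $Y$ is standard because it is countable.
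\end{proof}

\subsection{Analysis of one stage}
Let $u$ be any Leray-Hopf martingale solution, and put
\[
X_k=(u(t_k),g_k),\qquad\vartheta_k=\theta_k(u(t_{k+1})).
\]
Let $(\sigma_i,(k,j_i,\xi_i))$, $1\le i\le m_k$, be the atoms of $\eta$ in $I_k'\times Y_k$. The number $m_k$ is Poisson with mean $n_k$. Given the times, the labels $j_i$ and $\xi_i$ are independent and uniform. Define
\begin{align*}
\Phi_k(\theta,r)&=\bigl(|S_rU_0^k|-\delta_k/4\bigr)_+\bigl(|S_rU^k_\theta-S_rU^k_0|-|S_rU^k_{1-\theta}-S_rU^k_0|\bigr),\\
Z_k(\theta)&=\sum_{i=1}^{m_k}\xi_i\int_0^{t_k-\sigma_i}\Phi_k(\theta,r)\ud r .
\end{align*}
The function $\Phi_k$ is continuous on $[0,1]^2$.

\begin{lemma}\label{lem-stage}
The parameters $R_k,g_k,N_k$ can be chosen so that every Leray-Hopf martingale solution satisfies
\[
\PP\bigl(|X_k-Z_k(\vartheta_k)|>a_{k-1}\bigr)\le C2^{-k},\qquad k\ge k_0,
\]
with $C$ independent of $k$.
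\end{lemma}

\begin{proof}
We fix $k$ and omit it where possible. Constants denoted by $C_k$ may depend on $k$, but not on the parameters to be chosen or on the solution.

On $I_k$ the coefficient vanishes outside the set $\{*\}\cup Y_k$, which has finite measure. So on this interval $u$ solves, path by path, the deterministic equation with finitely many jumps and the force $\mathfrak f=-\int_YF\ud\nu$. The inequality $\mathscr E(t)\le\mathscr E(s)$ is then \eqref{eqn-det-energy}.

\smallskip\noindent\textbf{Step 1. Regularity after the pause.}
We take expectations in $\mathscr E(t)\le\mathscr E(0)$, using localisation and the Fatou Lemma. By \eqref{eqn-F-good}, $\E|u(t)|^2\le C$. For $t\le s_k$, by \eqref{eqn-Psi},
\[
\E|u(t)|^2+2\E\int_0^t|\nabla u|^2\le9\int_0^t\E|u|^2+12\sum_{l>k}n_l\delta_l^2 .
\]
The sum is at most $C4^k\delta_{k+1}^2\le C4^{-k}\delta_k^2$. By the Gronwall and Markov inequalities, the event
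\[
\Omega_1=\Bigl\{|u(s_k)|\le\delta_k/8,\ \int_0^{s_k}\|u\|_V^2\le\delta_k^2\Bigr\}\in\F_{s_k}
\]
has probability at least $1-C4^{-k}$.

On $\Omega_1$, by \eqref{eqn-k0}, there is $s\in(t_{k+1},s_k)$ such that $\|u(s)\|_V\le c_0$ and the energy inequality holds from $s$. As $F=0$ on $(s,s_k]$, Lemma \ref{lem-weak-strong} and (D1) show that $u$ is the strong solution on $[s,s_k]$. Hence $\|u(s_k)\|_V\le c_0$ and $\mathscr E(s_k)=\mathscr E(s)$. In particular, the energy inequality holds from $s_k$.

For $t\ge s_k$, put $h(t)=S_{t-s_k}u(s_k)$ on $\Omega_1$ and $h(t)=0$ off $\Omega_1$. This process is $\F_{s_k}$-measurable, $|h|\le\delta_k/8$ and $\|h\|_V\le1$.

\smallskip\noindent\textbf{Step 2. A good event.}
Let $\Omega_2\subset\Omega_1$ be the event on which, in addition,
\begin{itemize}
\item[(i)] $\int_0^{t_k}|u|^2\le1$, the measure $\eta$ has no atom in $I_k\times\{*\}$, and $m\le2n$;
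\item[(ii)] the $j_i$ are distinct, and $\sum_i\int_{s_k}^{t_k}\|h\|^2_{L^2(O_{j_i})}\ud t\le N^{-1/2}$.
\end{itemize}
Condition (i) fails with probability at most $C2^{-k}$. The labels are independent of $h$ and the sites are disjoint, so the sum in (ii) has expectation at most $n/N$. Two labels coincide with probability at most $n^2/N$. Therefore
\begin{equation}\label{eqn-Omega2}
\PP(\Omega_2)\ge1-C2^{-k}-2n^2N^{-1/2}.
\end{equation}
From now on we argue pathwise on $\Omega_2$, and we write $e=\omega_k(R_k)+\gamma_k+N_k^{-1/4}$.

\smallskip\noindent\textbf{Step 3. Comparison with a superposition.}
Put $\theta_i=\theta_k(u(\sigma_i-))$, and let $\theta_{i,0}=0$, $\theta_{i,\xi_i}=\theta_i$, $\theta_{i,-\xi_i}=1-\theta_i$. On $[s_k,t_k]$ define
\begin{gather*}
v_{i,\iota}(t)=\one_{\{t\ge\sigma_i\}}\bigl(S_{t-\sigma_i}U_{\theta_{i,\iota}}\bigr)(\cdot-x_{j_i,\iota}),\qquad
\zeta(t)=\int_{s_k}^t\Psi_k(u)\ud s,\\
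z=h+\zeta g_k+\sum_{i,\iota}v_{i,\iota}.
\end{gather*}
Then $z(s_k)=u(s_k)$, the functions $z$ and $u$ have the same jumps, $|\zeta|\le1$ and $\|z\|_V\le C_k$. Moreover, $z$ solves the equation with the force $\mathfrak f+r$, where
\[
r=-\zeta\Delta g_k+\Ler\diver\Bigl(z\otimes z-h\otimes h-\sum_{i,\iota}v_{i,\iota}\otimes v_{i,\iota}\Bigr)+\int_{Y_k}F(t,u,y)\,\nu(\mathrm{d}y).
\]

We estimate these terms. Each $v_{i,\iota}$ is bounded by $C_k$ in $L^2\cap L^\infty$, and by $\omega_k(R_k)$ in both norms outside its own ball. These balls are disjoint, so the product of two different $v_{i,\iota}$ has $L^2$ norm at most $C_ke$. Similarly,
\[
|h\otimes v_{i,\iota}|\le C_k\bigl(\|h\|_{L^2(O_{j_i})}+e\bigr).
\]
The term $\zeta\Delta g_k$ and the products involving $g_k$ have $L^2$ norm at most $C_k\gamma_k$. The last term of $r$ is $n/\ell$ times an average of $N$ bounded fields with disjoint supports, so its norm is at most $C_kN^{-1/2}$. By (ii), $\|r\|_{L^2(s_k,t_k;V')}\le C_ke$, and Lemma \ref{lem-weak-strong} gives
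\begin{equation}\label{eqn-u-z}
\sup_{[s_k,t_k]}|u-z|\le C_ke .
\end{equation}

\smallskip\noindent\textbf{Step 4. The value of $\zeta(t_k)$.}
Let $w(t)\in L^2(O^k)$ be equal to $v_{i,\iota}(t)$ on the ball about $x_{j_i,\iota}$, and to $h(t)$ on the sites which are not among the $j_i$. As $g_k$ vanishes on $O^k$, \eqref{eqn-u-z} and (ii) give
\[
\int_{s_k}^{t_k}\|u-w\|_{L^2(O^k)}\ud t\le C_ke .
\]
By \eqref{eqn-k0}, $\|w\|_{L^2(O^k)}\le\delta_k/8+12n\delta_k\le1$, so $\Psi_k(w)=\Psi_k^\circ(w)$. The sites which are not among the $j_i$ contribute nothing to $\Psi_k^\circ(w)$, because $|h|<\delta_k/4$. The site $j_i$ contributes $0$ before $\sigma_i$. After $\sigma_i$ it contributes $\xi_i\Phi_k(\theta_i,t-\sigma_i)$, up to an error $C_k\omega_k(R_k)$. By \eqref{eqn-Psi},
\begin{equation}\label{eqn-zeta}
\Bigl|\zeta(t_k)-\sum_i\xi_i\int_0^{t_k-\sigma_i}\Phi_k(\theta_i,r)\ud r\Bigr|\le C_ke .
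\end{equation}

\smallskip\noindent\textbf{Step 5. The stored coordinates.}
We test \eqref{eqn-SNSE} with $g_l$, for $l=k$ and $l=k+1$. By (i),
\[
\int_0^{t_k}\bigl|(u,\Delta g_l)+b(u,g_l,u)\bigr|\ud t\le\gamma_l\int_0^{t_k}\bigl(|u|+|u|^2\bigr)\ud t\le2\gamma_l .
\]
On $[0,t_k]$, the noise term contributes to $(u,g_k)$ only through the compensator at $*$ during $(s_k,t_k]$. It does not contribute to $(u,g_{k+1})$ during $I_k$. Hence
\begin{equation}\label{eqn-storage}
|X_k-\zeta(t_k)|\le2\gamma_k,\qquad|\theta_i-\vartheta_k|\le2\gamma_{k+1}/a_k .
\end{equation}

\smallskip\noindent\textbf{Step 6. Choice of the parameters.}
By \eqref{eqn-zeta} and \eqref{eqn-storage}, on $\Omega_2$,
\[
|X_k-Z_k(\vartheta_k)|\le C_k\bigl(\omega_k(R_k)+\gamma_k+N_k^{-1/4}\bigr)+2n_k\,\varpi_k(2\gamma_{k+1}/a_k),
\]
where $\varpi_k$ is the modulus of continuity of $\Phi_k$. Neither $C_k$ nor $\varpi_k$ depends on the parameters.

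We first choose all the radii $R_k$ large. Then we choose the fields $g_k$ one after another, with $\gamma_k$ small enough for stages $k$ and $k-1$. Finally we choose $N_k$ large. In this way the right-hand side is made smaller than $a_{k-1}$, and the last term in \eqref{eqn-Omega2} smaller than $2^{-k}$.
\end{proof}

\subsection{The Tsirelson recursion}

\begin{proof}[Proof of Theorem \ref{thm-no-strong}]
Let $F$ be as in Lemma \ref{lem-stage}. By Lemma \ref{lem-F} and Theorem \ref{thm-existence}, Leray-Hopf martingale solutions exist. Let $u$ be any one of them.

The random function $Z_k$ depends only on the restriction of $\eta$ to $I_k\times Y$, so it is independent of $\F_{t_{k+1}}$ and of $\vartheta_k$. Each $Z_k(\theta)$ has a symmetric law, and $Z_k(0)=-Z_k(1)$.

We have $\Phi_k(1,\cdot)\ge0$ and $t_k-\sigma_i\ge\ell_k\ge\delta_k$. By Proposition \ref{prop-amplifier} and \eqref{eqn-k0}, the coefficients of the $\xi_i$ in $Z_k(1)$ are therefore at least $\delta_k^{q-2}/4\ge3a_{k-1}$. The Erd\H{o}s-Littlewood-Offord inequality \cite{Er} states that
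\[
\PP\Bigl(\Bigl|\sum_{i\le m}\xi_ic_i\Bigr|<c\Bigr)\le m^{-1/2}\qquad\text{if all }c_i\ge c>0 .
\]
Since $\PP(m_k<n_k/2)\le4/n_k$, we obtain
\begin{equation}\label{eqn-LO}
\PP\bigl(|Z_k(1)|<3a_{k-1}\bigr)\le C2^{-k}.
\end{equation}

Let $k>k_0$. By definition, $\vartheta_{k-1}=0$ if $X_k\le a_{k-1}$, and $\vartheta_{k-1}=1$ if $X_k\ge2a_{k-1}$. Put $\epsilon_k=2\vartheta_k-1\in[-1,1]$ and $\varsigma_k=\operatorname{sgn}Z_k(1)$. By Lemma \ref{lem-stage} and \eqref{eqn-LO}, the following hold outside an event of probability $C2^{-k}$:
\begin{itemize}
\item[(i)] if $|\epsilon_k|=1$, then $|\varsigma_k|=1$ and $\epsilon_{k-1}=\epsilon_k\varsigma_k$;
\item[(ii)] if $Z_k(\vartheta_k)\le0$, then $\epsilon_{k-1}=-1$.
\end{itemize}
Given $\F_{t_{k+1}}$, the event $Z_k(\vartheta_k)\le0$ has probability at least $1/2$. So $p_k=\PP(|\epsilon_k|<1)$ satisfies $p_{k-1}\le p_k/2+C2^{-k}$. Iterating from $k=\infty$ gives $p_k\le C2^{-k}$. Hence by (i), for all $l>k$,
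\begin{equation}\label{eqn-product}
\PP\bigl(\epsilon_k\ne\epsilon_l\,\varsigma_l\,\varsigma_{l-1}\cdots\varsigma_{k+1}\bigr)\le C2^{-k}.
\end{equation}

Let $\mathscr G_l$ be the $\sigma$-field generated by the restriction of $\eta$ to $(t_l,\infty)\times Y$. The variables $\varsigma_{k+1},\dots,\varsigma_{l-1}$ are $\mathscr G_l$-measurable. The variable $\epsilon_l\varsigma_l$ is $\F_{t_l}$-measurable, hence independent of $\mathscr G_l$. It has mean zero, because $\varsigma_l$ is symmetric and independent of $\epsilon_l$. Thus the product in \eqref{eqn-product} has zero conditional expectation given $\mathscr G_l$, and
\[
\E\bigl|\E[\epsilon_k\mid\mathscr G_l]\bigr|\le C2^{-k}.
\]
As $l\to\infty$, the $\sigma$-fields $\mathscr G_l$ increase to $\sigma(\eta)$. By martingale convergence,
\[
\E\bigl|\E[\epsilon_k\mid\sigma(\eta)]\bigr|\le C2^{-k},\qquad\text{whereas}\qquad\E|\epsilon_k|\ge1-C2^{-k}.
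\]
So for all large $k$, the variable $\epsilon_k$ is not almost surely equal to a function of $\eta$. Since $\epsilon_k$ is a function of $u(t_{k+1})$, the proof is complete.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop-amplifier}}\label{app-amplifier}

The notation of this appendix is independent of Section \ref{sec-no-strong}. We work with a small viscosity $\eps$,
\begin{equation}\label{eqn-NSeps}
\partial_tu=\Ler(-u\cdot\nabla u+\eps\Delta u),
\end{equation}
and rescale at the end. Throughout, $\alpha=1/2$, and $\theta\in\mathbb T=\R/2\pi\mathbb Z$, which carries the normalised measure.

\subsection{An unstable shear flow}
The instability of the profile $\sin\theta$ is classical \cite{MS,FSV}. We include a short proof of the form that we need.

\begin{lemma}\label{lem-Rayleigh}
There exist $\lambda>0$ and a non-zero $\phi\in C^\infty(\mathbb T;\mathbb C)$ such that
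\begin{equation}\label{eqn-Rayleigh}
(\lambda+i\alpha\sin\theta)(\phi''-\alpha^2\phi)+i\alpha\sin\theta\,\phi=0 .
\end{equation}
\end{lemma}

\begin{proof}
The Fourier multiplier $\Sigma=1-(\alpha^2-\partial_\theta^2)^{-1}$ equals $-3$ on constants and lies in $[1/5,1)$ on the other modes. On the subspace of $L^2(\mathbb T)$ spanned by the $e^{2ij\theta}$, $j\in\mathbb Z$, consider the self-adjoint operator
\[
Q_\lambda=\alpha^2\sin\theta\,\Sigma\sin\theta+\lambda^2\Sigma^{-1}.
\]
If $\bar h$ is the mean of $h$, then
\[
(Q_\lambda h,h)\ge\tfrac1{20}\|h\sin\theta\|^2+\lambda^2\bigl(\|h\|^2-\tfrac43|\bar h|^2\bigr).
\]
Since $|\bar h|^2\le\frac12\|h\|^2+C\|h\sin\theta\|^2$, the operator is positive for small $\lambda$. For large $\lambda$ we have $(Q_\lambda1,1)<0$. So the bottom of the spectrum is $0$ for some $\lambda>0$. It is an eigenvalue, because $\Sigma^{-1}-1$ is compact and the essential spectrum therefore lies in $[\lambda^2,\infty)$.

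If $Q_\lambda h=0$ with $h\ne0$, then $\omega=\Sigma^{-1}h-i\alpha\lambda^{-1}h\sin\theta$ is non-zero and satisfies $\lambda\omega=-i\alpha\sin\theta\,\Sigma\omega$. This is \eqref{eqn-Rayleigh} for $\phi=-(\alpha^2-\partial_\theta^2)^{-1}\omega$. Smoothness follows by bootstrapping, as $\lambda+i\alpha\sin\theta$ never vanishes.
\end{proof}

\subsection{Two-scale profiles}
Let $r(X)=(X_1^2+X_2^2)^{1/2}$, and let $e_r,e_\varphi,e_3$ be the cylindrical frame. Put $\mathcal K=\{1\le r\le4,\ |X_3|\le2\}$. Let $\mathscr A_\alpha$ be the space of smooth functions $g(X,\theta)$ supported in $\mathcal K\times\mathbb T$. Let $\mathscr A_0$ be the space of sums of such a function and a function of $X$ alone which belongs to every $H^s(\R^3)$. We write $\|g\|_{(s)}$ for the norm in $H^s(\R^3\times\mathbb T)$.

For $\beta\in\{0,\alpha\}$ and $g\in\mathscr A_\beta$ define
\[
[g](x)=e^{i\beta r(x)}g(\eps x,x_3),\qquad D=D_0+\eps\nabla_X,\qquad D_0=i\beta e_r+e_3\partial_\theta .
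\]
Then $\nabla[g]=[Dg]$. By the Sobolev embedding, for integers $s\ge0$ and $\eps\le1$,
\begin{equation}\label{eqn-trace}
\|[g]\|_{H^s}\le C\eps^{-3/2}\|g\|_{(s+1)},\qquad\|[g]\|_{W^{s,\infty}}\le C\|g\|_{(s+3)} .
\end{equation}
For $g,g'\in\mathscr A_\alpha$, expanding in Fourier series in $\theta$ and integrating by parts in $X_3$ gives, for every $N$,
\begin{equation}\label{eqn-average}
\eps^3\int[g]\cdot\overline{[g']}\ud x=\langle g,g'\rangle_{L^2(\R^3\times\mathbb T)}+O\bigl(\eps^N\|g\|_{(N+3)}\|g'\|_{(N+3)}\bigr).
\end{equation}

\begin{lemma}\label{lem-projection}
For each $\beta\in\{0,\alpha\}$ there are continuous linear operators $\Pi_j$, $j\ge0$, on vector-valued profiles in $\mathscr A_\beta$ with the following property. For all $N,s$ there are $s',C$ such that
\[
\Bigl\|\Ler[g]-\sum_{j<N}\eps^j[\Pi_jg]\Bigr\|_{H^s}\le C\eps^{N-3}\|g\|_{(s')} .
\]
If $\beta=0$ and $g$ does not depend on $\theta$, then $\Pi_0g=\Ler g$. If $\beta=\alpha$, or if $g$ has zero mean in $\theta$, then $\Pi_0g=g-D_0(\partial_\theta^2-\beta^2)^{-1}D_0\cdot g$.
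\end{lemma}

\begin{proof}
In the first case $\Ler[g]=[\Ler g]$, since $\Ler$ commutes with dilations, and we put $\Pi_jg=0$ for $j\ge1$.

In the second case $D\cdot D=\partial_\theta^2-\beta^2+\eps\Delta_1+\eps^2\Delta_2$, where $\Delta_1,\Delta_2$ are differential operators and the leading term is invertible. So we can solve $D\cdot Dp=D\cdot g$ in formal series $p=\sum_j\eps^jp_j$, with coefficients supported in $\mathcal K\times\mathbb T$. Let $\Pi_jg$ be the coefficients of $g-Dp$, and let $p^N=\sum_{j<N}\eps^jp_j$. Then
\[
\Ler[g]=[g-Dp^N]-\nabla\Delta^{-1}[D\cdot(g-Dp^N)] .
\]
The profile $D\cdot(g-Dp^N)$ is $O(\eps^N)$ and is supported in $\mathcal K\times\mathbb T$. So the corresponding function of $x$ is $O(\eps^{N-5/2})$ in $H^s\cap L^{6/5}$. Since $\nabla\Delta^{-1}$ maps $H^s\cap L^{6/5}$ to $H^s$, the claim follows. Every element of $\mathscr A_0$ is the sum of its mean in $\theta$ and a profile of zero mean, so the two cases suffice.
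\end{proof}

\subsection{Approximate solutions}
Let $a,a'$ be smooth axisymmetric functions of $X$ with values in $[0,1]$, supported in $\mathcal K$, with $a'\not\equiv0$ and $a=1$ on the support of $a'$. The identities
\begin{align*}
\curl\bigl(a(\eps x)\cos x_3\,e_\varphi\bigr)&=[\bU_0(0)+\eps\bU_1(0)], & \bU_0(0)&=a\sin\theta\,e_r,\\
\curl\bigl(a'(\eps x)\phi(x_3)e^{i\alpha r(x)}e_\varphi\bigr)&=[\bW_0(0)+\eps\bW_1(0)], & \bW_0(0)&=a'\,(-\phi'e_r+i\alpha\phi\,e_3),
\end{align*}
define profiles $\bU_j(0)\in\mathscr A_0$ and $\bW_j(0)\in\mathscr A_\alpha$ for $j=0,1$. We put $\bU_j(0)=\bW_j(0)=0$ for $j\ge2$.

Let $\Pi=\sum\eps^j\Pi_j$. With these initial data we solve, in formal series $\bU=\sum\eps^j\bU_j(t)$ and $\bW=\sum\eps^j\bW_j(t)$, the equations
\begin{align}
\partial_t\bU&=\Pi\bigl(-(\bU\cdot D)\bU+\eps D\cdot D\bU\bigr),\label{eqn-formal-U}\\
\partial_t\bW&=\Pi\bigl(-(\bU\cdot D)\bW-(\bW\cdot D)\bU+\eps D\cdot D\bW\bigr).\label{eqn-formal-W}
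\end{align}
Here $D$ is taken with $\beta=0$ when it acts on $\bU$, and with $\beta=\alpha$ when it acts on $\bW$.

\begin{lemma}\label{lem-hierarchy}
We can take $\bU_0(t)=\bU_0(0)$ and $\bW_0(t)=e^{\lambda t}\bW_0(0)$. Every $\bU_j$ is a polynomial in $t$ with coefficients in $\mathscr A_0$. There is $\Lambda\ge2$, independent of $j$ and $s$, such that $\|\bW_j(t)\|_{(s)}\le C_{j,s}e^{\Lambda t}$ for $t\ge0$.
\end{lemma}

\begin{proof}
The third component of $\bU_0(0)$ vanishes, so this profile is a stationary solution of \eqref{eqn-formal-U} at order zero. For $j\ge1$ we have $\partial_t\bU_j=L_0\bU_j+G_j$, where $G_j$ depends polynomially on $\bU_0,\dots,\bU_{j-1}$ and
\[
L_0g=-\Pi_0(g_3\,a\cos\theta\,e_r).
\]
The third component of $L_0g$ never depends on $\theta$. If $g_3$ does not depend on $\theta$, then $L_0g=-g_3a\cos\theta\,e_r$, whose third component vanishes. If $g_3=0$, then $L_0g=0$. Thus $L_0^3=0$, and by induction all $\bU_j$ are polynomials in $t$.

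Equation \eqref{eqn-formal-W} reads $\partial_t\bW_j=L\bW_j+\sum_{i<j}L_{ji}(t)\bW_i$. The operators $L_{ji}(t)$ are continuous on $\mathscr A_\alpha$ and polynomial in $t$, and
\[
Lg=-\Pi_0\bigl(i\alpha a\sin\theta\,g+g_3\,a\cos\theta\,e_r\bigr).
\]
On the Fourier mode $e^{il\theta}$, the operator $\Pi_0$ is the orthogonal projection onto $(\alpha e_r+le_3)^\perp$. So $L$ is bounded on $L^2(\mathcal K\times\mathbb T)$, and its commutator with a derivative of order $s$ maps $H^{s-1}$ to $L^2$. By induction on $s$,
\[
\|e^{tL}g\|_{(s)}\le C_s(1+t)^se^{\|L\|t}\|g\|_{(s)} .
\]
By Duhamel's formula and induction on $j$, we get $\|\bW_j(t)\|_{(s)}\le C(1+t)^Ce^{\|L\|t}$. So we may take $\Lambda=\|L\|+2$.

Finally, let $g=\bW_0(0)$. Then $D_0\cdot g=0$, so $\Pi_0g=g$. Put $\tilde g=(\lambda+i\alpha\sin\theta)g+g_3\cos\theta\,e_r$. Equation \eqref{eqn-Rayleigh} says that $i\alpha\tilde g_3=\partial_\theta\tilde g_r$. Hence $\tilde g=D_0(\tilde g_r/(i\alpha))$ and $\Pi_0\tilde g=0$. As $a=1$ on the support of $g$, this means that $Lg=\lambda g$.
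\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{prop-amplifier}]
Put
\[
\kappa=20/\lambda,\qquad m=\Lambda\kappa,\qquad q=3m+5,
\]
and fix an integer $N\ge q+m+5$. For small $\delta$ let $\tau=\kappa\log(1/\delta)$, so that $e^{\lambda\tau}=\delta^{-20}$ and $e^{\Lambda\tau}=\delta^{-m}$. Let $\bU^N$ and $\bW^N$ be the sums of the first $N$ terms of the two series.

\smallskip\noindent\textbf{Step 1. Choice of $\eps$.}
The function
\[
P(\eps)=\int_{\tau-1}^\tau\langle\bW^N(t),\bW_0(0)\rangle\ud t
\]
is a polynomial in $\eps$ of degree less than $N$, and $P(0)\ge c\delta^{-20}$. Its $N$-th finite difference vanishes, that is,
\[
P(0)=\sum_{j=1}^N(-1)^{j+1}\binom NjP(j\delta).
\]
So we can fix $\eps\in\{\delta,2\delta,\dots,N\delta\}$ with $|P(\eps)|\ge2^{-N}P(0)$.

The error term in \eqref{eqn-average}, for $g=\bW^N(t)$ and $g'=\bW_0(0)$, is $O(\delta^{N-m})$. By the Cauchy-Schwarz inequality and \eqref{eqn-trace}, $\int_{\tau-1}^\tau|[\bW^N]|\ud t\ge c\delta^{-20-3/2}$. Hence either the real or the imaginary part of $[\bW^N]$, which we call $w$, satisfies
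\begin{equation}\label{eqn-w}
\int_{\tau-1}^\tau|w|\ud t\ge c\delta^{-20-3/2}.
\end{equation}

\smallskip\noindent\textbf{Step 2. Exact solutions.}
For $\sigma=0,1$ put $z^\sigma=[\bU^N]+\sigma\delta^qw$. The field $z^\sigma(0)$ is the curl of a compactly supported, axisymmetric multiple of $e_\varphi$. So it belongs to $\mathscr V$ and is axisymmetric without swirl. By (D2), it generates a global smooth solution $u^\sigma$ of \eqref{eqn-NSeps}.

We write $O^*(\delta^p)$ for a term which is bounded by $C\delta^p|\log\delta|^C$ in each $H^s$, uniformly on $[0,\tau]$. By \eqref{eqn-trace} and Lemmata \ref{lem-projection} and \ref{lem-hierarchy},
\[
\partial_tz^\sigma-\Ler(-z^\sigma\cdot\nabla z^\sigma+\eps\Delta z^\sigma)=O^*(\delta^{N-3})+O^*(\delta^{q+N-3-m})+O^*(\delta^{2q-3-2m}).
\]
The three terms come from truncating \eqref{eqn-formal-U}, from truncating \eqref{eqn-formal-W}, and from the term quadratic in $w$. By the choice of $q$ and $N$, each is $O^*(\delta^{q+m+2})$.

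Applying $1-\Ler$ and integrating in time, we get $(1-\Ler)z^\sigma=O^*(\delta^{q+m+2})$. Also $z^\sigma-[\bU_0]\to0$ in $W^{1,\infty}$ as $\delta\to0$, uniformly on $[0,\tau]$. Therefore $\Ler z^\sigma$ solves \eqref{eqn-NSeps} up to an error $O^*(\delta^{q+m+2})$, and $\|\nabla\Ler z^\sigma\|_\infty\le2\le\Lambda$. The energy estimate for the difference gives
\[
\frac{\mathrm d}{\mathrm dt}|u^\sigma-\Ler z^\sigma|\le\Lambda|u^\sigma-\Ler z^\sigma|+C\delta^{q+m+2}|\log\delta|^C .
\]
Since $e^{\Lambda\tau}=\delta^{-m}$, we conclude that $|u^\sigma-z^\sigma|\le\delta^q$ on $[0,\tau]$ for small $\delta$.

Let $E=|u^0(0)|$, which is comparable to $\delta^{-3/2}$. On $[0,\tau]$ we have $|z^0-[\bU_0]|=o(E)$. Together with \eqref{eqn-w}, this gives
\begin{equation}\label{eqn-unscaled}
\min_{[0,\tau]}|u^0|\ge\frac E2,\qquad|u^1(0)-u^0(0)|\le C\delta^qE,\qquad\int_0^\tau|u^1-u^0|\ud t\ge c\delta^{q-20}E .
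\end{equation}

\smallskip\noindent\textbf{Step 3. Rescaling.}
For $\mu>0$, the fields $(\mu/\eps)\,u^\sigma(\mu^2t/\eps,\mu x)$ solve the equations with viscosity $1$. This transformation multiplies $L^2$ norms by $\eps^{-1}\mu^{-1/2}$ and times by $\eps/\mu^2$. We choose $\mu$ so that $\eps^{-1}\mu^{-1/2}E=\delta$. Then $\mu$ is comparable to $\delta^{-7}$, and $\eps/\mu^2$ to $\delta^{15}$.

Let $U_0,U_1$ be the rescaled initial data, and let $t_*=\eps\tau/\mu^2$. For small $\delta$ we have $t_*\le\delta$, and the supports lie in the ball of radius $5/(\eps\mu)\le1$. By \eqref{eqn-unscaled}, $|U_0|=\delta$ and $|S_tU_0|\ge\delta/2$ on $[0,t_*]$, while
\[
|U_1-U_0|\le C\delta^{q+1}\le\delta^q,\qquad\int_0^{t_*}|S_tU_1-S_tU_0|\ud t\ge c\delta^{q-4}\ge\delta^{q-3}.\qedhere
\]
\end{proof}

\end{document}
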